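\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks

\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\eps{\varepsilon}
\newcommand{\rmd}{{\rm d}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\FK}{{\mathcal F_\beta^K}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the quenched invariance principle with a rate]{A short proof of the quenched invariance principle with a rate for random Young towers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Liu, Saussol, Vaienti and Wang obtained a Wasserstein rate in the quenched invariance principle for random Young towers over an ergodic base. We give a short proof of their theorem. We embed the Doob martingale of the Birkhoff sum in a Brownian motion and locate the embedding times by the law of total variance. No secondary martingale-coboundary decomposition has to be constructed, no time changes have to be compared, and no martingale limit theorem is used. Under the same hypotheses the rate improves to $O(n^{-1/4}(\log n)^{1/2})$, in a Wasserstein distance of higher order.
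\end{abstract}

\maketitle

\section{Introduction}

A random dynamical system consists of a measure-preserving map $\sigma$ of a probability space $(\Omega,\P)$ and a family of maps $f_\omega$, which are composed along the orbits of $\sigma$:
\[
f_\omega^n=f_{\sigma^{n-1}\omega}\circ\cdots\circ f_\omega .
\]
A limit theorem is called quenched if it holds for almost every fixed $\omega$. Once $\omega$ is fixed, the Birkhoff sums $S_n$ are sums of nonstationary random variables, and their variances $\Sigma_n^2$ may grow irregularly.

Nonuniformly expanding random systems are often modelled by random Young towers. These were introduced by Baladi, Benedicks and Maume-Deschamps \cite{BBMD02}, following Young \cite{Y99}. Polynomial tails were treated in \cite{BBR19} and ergodic driving systems in \cite{ABRV23}. Su \cite{Su23} proved a quenched almost sure invariance principle in the i.i.d.\ case.

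Rates in the weak invariance principle for deterministic systems were found by Antoniou and Melbourne \cite{AM19}, using the secondary martingale-coboundary decomposition of \cite{KKM18}. Liu and Wang \cite{LW24} obtained such rates in the Wasserstein distance
\[
\cW_r(X,Y)=\inf\Big\{\big\|\sup_{t\in[0,1]}|X'(t)-Y'(t)|\big\|_r:\ X'=_dX,\ Y'=_dY\Big\}.
\]
Melbourne and Wang \cite{MW25} streamlined that argument and reached the rate $n^{-1/4}(\log n)^{1/2}$. Their proof is for stationary systems and still rests on the secondary decomposition. Fleming-V\'azquez and Wang \cite{FW26} treat sequential systems by Bernstein blocks, assuming a functional correlation bound. They allow slow mixing and slow growth of the variance, but their exponent approaches $1/4$ only in the limit of fast mixing.

For random Young towers over an ergodic base, Liu, Saussol, Vaienti and Wang \cite{LSVW25} proved the quenched invariance principle, together with the rate $n^{-1/4+1/(2q)}$ in $\cW_{q/4}$ for the self-normalized process. Here $q\ge4$ depends on the tails of the return time. Their proof constructs a secondary decomposition by weak compactness. It then passes through three auxiliary processes with different time changes, and controls the discrepancies by a block estimate. The invariance principle itself is derived separately from a martingale limit theorem.

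In this paper we derive both results from one probabilistic estimate, Proposition~\ref{embed}. The idea is as follows. Let $\cB_k$ be the $\sigma$-algebra generated by the state at time $k$, and embed the martingale $E(S_n|\cB_k)$, $k=n,n-1,\dots,0$, in a Brownian motion. At index $k$, the expected remaining Brownian time is the conditional variance of $S_n$. This is also the conditional variance of $S_k$, because $S_n-S_k$ is already known, and decay of correlations keeps it within $O(1)$ of $\Sigma_k^2$. The elapsed time plus the expected remaining time is a martingale. So the elapsed time is $\Sigma_n^2-\Sigma_k^2+O(\sqrt n)$, and the Brownian modulus of continuity gives the rate. The variances $\Sigma_k^2$ that define the self-normalized process are thus the only clock in the proof, and no lower bound on their increments is needed.

Several ingredients come from earlier work. Conditioning the whole sum is a nonstationary form of Gordin's method \cite{G69}, used by Sethuraman and Varadhan \cite{SV05} for inhomogeneous Markov chains. Dedecker, Doukhan and Merlev\`ede \cite{DDM12} combined Skorokhod embedding with conditions on conditional moments of partial sums to obtain almost sure rates for stationary sequences. We reverse time as in \cite{AM19}. As in \cite{MW25}, we avoid random indices, a refinement credited there to Fleming-V\'azquez, and we use L\'evy's modulus. Proposition~\ref{reg} is due to Su \cite[Lemma~4.4]{Su23}, and the two cases in Lemma~\ref{two} also occur in \cite[Lemma~4.3]{LSVW25}. We prove both in full. Our contribution is to run the embedding directly against the variances $\Sigma_k^2$, through identity \eqref{key} below.

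Section 2 describes the towers and Section 3 states the results. Section 4 bounds two conditional moments of the Birkhoff sums. Section 5 contains the embedding argument, which involves no dynamics. The theorems are proved in Section 6, and Section 7 gives an example.

We use the following conventions.\\
(1) $C$ denotes constants that do not depend on the time indices $i,j,k,n$.\\
(2) $\E$ and $\E_\omega$ are the expectations for $\P$ and $\mu_\omega$, and $E$ is the expectation on an abstract space.\\
(3) $B$ is a standard Brownian motion, and $\to_w$ is weak convergence.\\
(4) Paths are bounded functions on $[0,1]$ with the supremum norm. For fixed $n$ and $\omega$, all our processes lie in the sum of $C[0,1]$ and a finite-dimensional space. This is a separable Banach space, so $\cW_r$ satisfies the triangle inequality.

\section{The setup}

\subsection{Random Young towers}
We work in the setting of \cite{LSVW25}. Let $\sigma$ be an invertible ergodic measure-preserving map of $(\Omega,\P)$, and let $(\Lambda,m)$ be a finite measure space inside the phase space. For a.e.\ $\omega$ we are given a countable partition $\{\Lambda_j(\omega)\}$ of $\Lambda$ and a return time $R_\omega:\Lambda\to\N$, constant on its elements, with $f_\omega^{R_\omega}(\Lambda)\subset\Lambda$. The tower over $\omega$ is
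\[
\Delta_\omega=\{(x,l):x\in\Lambda,\ 0\le l<R_{\sigma^{-l}\omega}(x)\}.
\]
The map $F_\omega:\Delta_\omega\to\Delta_{\sigma\omega}$ sends $(x,l)$ to $(x,l+1)$ if $l+1<R_{\sigma^{-l}\omega}(x)$, and to $(f^{l+1}_{\sigma^{-l}\omega}x,0)$ otherwise. The tower inherits a $\sigma$-algebra $\cB_\omega$, a measure $m$, and a partition $\cP_\omega$ into sets $\Lambda_j(\sigma^{-l}\omega)\times\{l\}$. We put $\Delta=\bigcup_\omega\{\omega\}\times\Delta_\omega$ and $F(\omega,x)=(\sigma\omega,F_\omega x)$. For a function $v$ on $\Delta$ we write $v_\omega=v(\omega,\cdot)$.

The separation time $s_\omega(x,y)$ is the least $n\ge0$ such that, at their $n$th return to level $0$, the orbits of $x$ and $y$ lie in different partition elements. The $0$th return is time $0$. Thus $s_\omega(x,y)=0$ when $x$ and $y$ lie in different elements of $\cP_\omega$.

Fix $a>1$ and $\beta\in(0,1)$. The following conditions are required for a.e.\ $\omega$, with uniform constants.

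\smallskip
\noindent(P1) {\bf Markov property.} $F_\omega^{R_\omega}$ maps each $\Lambda_j(\omega)$ bijectively onto $\Lambda$.

\noindent(P2) {\bf Distortion.} These bijections and their inverses are nonsingular, with positive Jacobians. For $x,y\in\Lambda_j(\omega)$,
\[
\Big|\frac{JF_\omega^{R_\omega}(x)}{JF_\omega^{R_\omega}(y)}-1\Big|\le C\beta^{s_{\sigma^{R_\omega}\omega}(F_\omega^{R_\omega}x,\,F_\omega^{R_\omega}y)}.
\]
(P3) {\bf Expansion.} The partitions $\cP_\omega$ are generating.

\noindent(P4) {\bf Aperiodicity.} There are finitely many integers $t_i$, with greatest common divisor $1$, for which $m(R_\omega=t_i)$ is bounded away from $0$.

\noindent(P5) {\bf Tails.} $m(R_\omega>n)\le Cn^{-a}(\log n)^C$ for $n\ge n_1(\omega)$, where $n_1$ has a stretched exponential tail.

\noindent(P6) {\bf Finiteness.} $m(\Delta_\omega)\le C$.

\noindent(P7) {\bf Averaged tails.} $\E\,m(R_\omega=n)\le Cn^{-a-1}(\log n)^C$ for $n\ge2$.

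\smallskip
Let $K$ be a random variable on $\Omega$ with $\inf K>0$ and $\P(K>n)\le e^{-c_1n^{c_2}}$ for some $c_1,c_2>0$. The space $\FK$ consists of the measurable $v:\Delta\to\R$ for which there is a constant $c$ such that, for a.e.\ $\omega$ and all $x,y\in\Delta_\omega$,
\[
|v_\omega(x)|\le c,\qquad |v_\omega(x)-v_\omega(y)|\le cK_\omega\beta^{s_\omega(x,y)}.
\]
The least such $c$ is denoted by $\|v\|_K$. With this norm $\FK$ is a Banach space, and it is closed under products.

The tower carries probability measures $\mu_\omega=h_\omega m$ with $(F_\omega)_*\mu_\omega=\mu_{\sigma\omega}$; see \cite[Theorem~4.1]{BBR19} and \cite[Theorem~2.1]{ABRV23}. The density $h$ is bounded. On each element of $\cP_\omega$ it either vanishes, or is positive and satisfies
\begin{equation}\label{h}
|\log h_\omega(x)-\log h_\omega(y)|\le C\beta^{s_\omega(x,y)}.
\end{equation}
In particular $h\in\FK$. These measures are part of the setting, and $\rmd\mu=\rmd\mu_\omega\,\rmd\P$ is an $F$-invariant probability measure on $\Delta$.

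\smallskip
\noindent(P8) {\bf Decay of correlations.} For each $\gamma<a-1$ there is an integrable random variable $C_\omega$ with the following property. For all $u\in L^\infty(\mu)$ and $v\in\FK$ there is a constant $C_{u,v}$ such that, for a.e.\ $\omega$ and all $n\ge1$,
\[
\Big|\int u_{\sigma^n\omega}\circ F_\omega^n\; v_\omega\,\rmd m-\int u_{\sigma^n\omega}\,\rmd\mu_{\sigma^n\omega}\int v_\omega\,\rmd m\Big|\le C_\omega C_{u,v}\,n^{-\gamma}.
\]

Our proofs use only (P1), (P2), (P8) and the stated properties of $h$.

\subsection{Preliminaries}
Let $P$ be the transfer operator of $(F,\mu)$, defined by $\int u\,Pv\,\rmd\mu=\int u\circ F\;v\,\rmd\mu$. It is a contraction of every $L^b(\mu)$, $1\le b\le\infty$, and it acts fibre by fibre. For fixed $\omega$ we regard $v\circ F^k$ as the random variable $v_{\sigma^k\omega}\circ F_\omega^k$ on $(\Delta_\omega,\mu_\omega)$. The $\sigma$-algebras $\cB_k=(F_\omega^k)^{-1}\cB_{\sigma^k\omega}$ decrease with $k$. By duality, for $v\in L^1(\mu)$ and a.e.\ $\omega$,
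\begin{equation}\label{ce}
\E_\omega(v\circ F^l\,|\,\cB_k)=(P^{k-l}v)\circ F^k,\qquad 0\le l\le k.
\end{equation}
We write $\widetilde v_\omega=v_\omega-\int v_\omega\,\rmd\mu_\omega$ for the fibrewise centring of $v$.

\begin{prop}\label{decay}
For each $\gamma<a-1$ there is $C$ such that $\|P^j\widetilde v\|_{L^1(\mu)}\le Cj^{-\gamma}\|v\|_K$ for all $v\in\FK$ and $j\ge1$.
\end{prop}

\begin{proof}
The function $\widetilde vh$ belongs to $\FK$ and has $m$-integral zero on a.e.\ fibre. Applying (P8) to it and integrating over $\omega$ gives
\[
\sup_{j\ge1}\Big|\int u\cdot j^\gamma P^j\widetilde v\,\rmd\mu\Big|<\infty\qquad\text{for all }u\in L^\infty(\mu),\ v\in\FK.
\]
Now apply the uniform boundedness principle, first in $u$ and then in $v$.
\end{proof}

\begin{prop}\label{reg}
Let $\phi\in\FK$. There is $C$ such that each $P^i\phi$, $i\ge0$, has a version bounded by $\|\phi\|_K$ which satisfies, for a.e.\ $\omega$ and all $x,x'\in\Delta_{\sigma^i\omega}$,
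\[
|(P^i\phi)_{\sigma^i\omega}(x)-(P^i\phi)_{\sigma^i\omega}(x')|\le C(1+K_\omega)\beta^{s},\qquad s=s_{\sigma^i\omega}(x,x').
\]
\end{prop}

\begin{proof}
Let $i\ge1$. On partition elements of $\mu_{\sigma^i\omega}$-measure zero we take the version $0$. On the others we take
\[
(P^i\phi)_{\sigma^i\omega}(x)=\sum_{F_\omega^iy=x}w(y)\phi_\omega(y),
\]
where the weights $w(y)$ are proportional to $h_\omega(y)/JF_\omega^i(y)$ and sum to $1$.

If $x$ and $x'$ lie in different elements, then $s=0$ and the bound is trivial. Otherwise (P1) matches their preimages in pairs $y,y'$ which visit the same elements up to time $i$, so $s_\omega(y,y')\ge s$. A step up the tower has Jacobian $1$, and each return lowers the separation time by $1$. Summing (P2) over the returns therefore gives $|\log JF_\omega^i(y)-\log JF_\omega^i(y')|\le C\beta^s$. Together with \eqref{h}, this shows that matched weights agree up to a factor $e^{\pm C\beta^s}$, both before and after normalization. Hence the difference to be estimated is at most
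\[
\sum_yw(y)|\phi_\omega(y)-\phi_\omega(y')|+\|\phi\|_K\sum_y|w(y)-w(y')|\le C(K_\omega+1)\beta^s.\qedhere
\]
\end{proof}

\section{Statement of main results}

From now on, $\phi\in\FK$ satisfies $\int\phi_\omega\,\rmd\mu_\omega=0$ for a.e.\ $\omega$, and $M=\|\phi\|_K$. On $(\Delta_\omega,\mu_\omega)$ put
\[
X_k=\phi_{\sigma^k\omega}\circ F_\omega^k,\qquad S_k=X_0+\dots+X_{k-1},\qquad \Sigma_k^2=\Sigma_k^2(\omega)=\E_\omega S_k^2,
\]
and let $W_n^\omega(t)=n^{-1/2}\big(S_{[nt]}+(nt-[nt])X_{[nt]}\big)$ for $t\in[0,1]$.

\begin{thm}\label{wip}
Assume (P1)--(P8) with $a>5$.\\
$(1)$ For a.e.\ $\omega$, the ratio $\Sigma_n^2(\omega)/n$ converges to a constant $\Sigma^2\ge0$.\\
$(2)$ If $\Sigma^2=0$, then $\phi=\chi\circ F-\chi$ almost everywhere, where $\chi\in L^p(\mu)$ for every $p<a-1$.\\
$(3)$ If $\Sigma^2>0$, then $W_n^\omega\to_w\Sigma B$ in $C[0,1]$ for a.e.\ $\omega$.
\end{thm}

The rate concerns the self-normalized process of \cite{LSVW25}. With
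\[
N=N_n^\omega(t)=\min\{1\le k\le n:\ t\Sigma_n^2\le\Sigma_k^2\},
\]
it is given by
\begin{equation}\label{wbar}
\overline W_n^\omega(t)=\frac1{\Sigma_n}\Big(S_N+\frac{t\Sigma_n^2-\Sigma_{N-1}^2}{\Sigma_N^2-\Sigma_{N-1}^2}\,X_N\Big),\qquad t\in[0,1].
\end{equation}
We read $0/0$ as $0$, and we set $\overline W_n^\omega=0$ if $\Sigma_n=0$.

\begin{thm}\label{rate}
Assume (P1)--(P8) with $a>5$, and let $\Sigma^2>0$ and $1\le r<a-1$. For a.e.\ $\omega$ there is $C=C_{\omega,r,\phi}$ such that
\[
\cW_r(\overline W_n^\omega,B)\le Cn^{-1/4}(1+\log n)^{1/2}\qquad\text{for all }n\ge1.
\]
In particular, if $\delta>0$ and $q=\frac{a-1-\delta}{1+\delta}\ge4$, then $\cW_{q/4}(\overline W_n^\omega,B)\le Cn^{-\frac14+\frac1{2q}}$.
\end{thm}

\begin{rem}
(1) Since $q<a-1$, these statements contain Theorems 3.1 and 3.2 of \cite{LSVW25}. The condition $\Sigma^2>0$ is implicit in the latter theorem. Its proof uses linear growth of the variance, and the statement fails for $\phi=0$.

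(2) Formula \eqref{wbar} can produce jumps when $\Sigma_k^2$ is not monotone in $k$, which is why we allow bounded paths. We only use that $\Sigma_n\overline W_n^\omega(t)$ is within $M$ of $S_N$. So the theorem also holds if one interpolates between $S_{N-1}$ and $S_N$.
\end{rem}

\section{Conditional moments of Birkhoff sums}

Put $v_i=\phi\,P^i\phi$ for $i\ge0$.

\begin{lem}\label{two}
For each $0<\gamma<a-1$ there is $C$ such that $\|P^j\widetilde v_i\|_{L^1(\mu)}\le C(i+j)^{-\gamma}$ for all $i\ge0$ and $j\ge1$.
\end{lem}

\begin{proof}
If $i\ge j$, then Proposition~\ref{decay} gives $\|P^j\widetilde v_i\|_1\le2M\|P^i\phi\|_1\le Ci^{-\gamma}$.

If $i<j$, choose $\eps>0$ with $\gamma+\eps<a-1$, and let $\Omega'=\{\omega:K_{\sigma^{-i}\omega}\le j^\eps\}$. Proposition~\ref{reg} and $\inf K>0$ give $\|1_{\Omega'}v_i\|_K\le Cj^\eps$. Applying Proposition~\ref{decay} to $1_{\Omega'}v_i$ with exponent $\gamma+\eps$, we get
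\[
\|P^j\widetilde v_i\|_1\le Cj^{-\gamma}+2M^2\,\P(K>j^\eps)\le Cj^{-\gamma}.\qedhere
\]
\end{proof}

The two quantities we need are
\[
A_k=\E_\omega(S_k|\cB_k),\qquad D_k=\E_\omega(S_k^2|\cB_k)-\Sigma_k^2 .
\]

\begin{lem}\label{moments}
Let $2\le p<a-1$. Then $G_1=\sum_{j\ge1}|P^j\phi|$ belongs to $L^p(\mu)$. Moreover, for a.e.\ $\omega$ there is $L_\omega<\infty$ such that
\begin{equation}\label{AD}
\sum_{k<n}\E_\omega\big(|A_k|^p+|D_k|^{p/2}\big)\le L_\omega n\qquad\text{for all }n\ge1.
\end{equation}
\end{lem}

\begin{proof}
Let $0\le l\le l'<k$. By \eqref{ce}, conditioning first on $\cB_{l'}$ in the second formula,
\begin{gather*}
\E_\omega(X_l|\cB_k)=(P^{k-l}\phi)\circ F^k,\\
\E_\omega(X_lX_{l'}|\cB_k)-\E_\omega(X_lX_{l'})=(P^{k-l'}\widetilde v_{l'-l})\circ F^k .
\end{gather*}
Summing over $l$ and $l'$ gives $|A_k|\le G_1\circ F^k$ and $|D_k|\le G_2\circ F^k$, where
\[
G_2=2\sum_{i\ge0,\ j\ge1}|P^j\widetilde v_i| .
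\]
Fix $\gamma\in(p,a-1)$. The terms of $G_1$ and $G_2$ are uniformly bounded, so Proposition~\ref{decay} and Lemma~\ref{two} yield
\[
\|G_1\|_p\le C\sum_{j\ge1}j^{-\gamma/p}<\infty,\qquad
\|G_2\|_{p/2}\le C\sum_{i\ge0,\ j\ge1}(i+j)^{-2\gamma/p}<\infty .
\]
Hence $g(\omega)=\E_\omega(G_1^p+G_2^{p/2})$ is $\P$-integrable. The left side of \eqref{AD} is at most $\sum_{k<n}g(\sigma^k\omega)$, and Birkhoff's theorem completes the proof.
\end{proof}

\section{Embedding the Doob martingale}

We use three classical facts.

\smallskip
\noindent{\bf Skorokhod embedding} \cite[Theorem~A.1]{HH80}. Let $Y_n=0,Y_{n-1},\dots,Y_0$ be a bounded martingale, in this order. Put $d_k=Y_k-Y_{k+1}$ and $\cH_k=\sigma(Y_k,\dots,Y_n)$. Then $(Y_k)$ can be realized on a space carrying a standard Brownian motion $B'$, $\sigma$-algebras $\cG_n\subset\dots\subset\cG_0$, and $\cG_k$-measurable variables $\tau_k\ge0$, such that, with $T_k=\tau_k+\dots+\tau_{n-1}$ and for every $b\ge1$,
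\begin{equation}\label{sk}
Y_k=B'(T_k),\qquad E(\tau_k|\cG_{k+1})=E(d_k^2|\cH_{k+1}),\qquad E\tau_k^b\le C_bE|d_k|^{2b}.
\end{equation}

\noindent{\bf Burkholder's inequality} \cite[Theorems~2.2 and 2.10]{HH80}. For martingale differences $\xi_1,\dots,\xi_n$ and $b\ge2$,
\begin{equation}\label{burk}
E\max_k|\xi_1+\dots+\xi_k|^b\le C_bE\Big(\sum_j\xi_j^2\Big)^{b/2}\le C_bn^{b/2-1}\sum_jE|\xi_j|^b .
\end{equation}

\noindent{\bf Modulus of continuity.} Let $\rho(x)=\sqrt{x(1+|\log x|)}$ and $\rho(0)=0$. This function is increasing, and $\rho(xy)\le\rho(x)\rho(y)$. The random variable
\begin{equation}\label{H}
H=\sup\Big\{\frac{|B(t')-B(t)|}{\rho(|t'-t|)}:\ t\in[0,1],\ t'\ge0,\ t'\ne t\Big\}
\end{equation}
has finite moments of all orders. Indeed, it is a.s.\ finite, by L\'evy's modulus of continuity for $t'\le2$ and the law of the iterated logarithm for $t'>2$. By Fernique's theorem \cite{F70}, an a.s.\ finite supremum of absolute values of countably many jointly Gaussian centred variables has all moments, and rational $t,t'$ suffice in \eqref{H}.

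\begin{prop}\label{embed}
Let $p\ge4$, $1\le r<p$ and $L\ge1$. Let $\cB_0\supset\dots\supset\cB_{n-1}$ be $\sigma$-algebras. For $k<n$, let $X_k$ be a centred $\cB_k$-measurable random variable with $|X_k|\le L$. Define $S_k$, $\Sigma_k^2$, $A_k$ and $D_k$ as above, and suppose that
\begin{equation}\label{hyp}
\Sigma_n^2\ge n/L,\qquad \sum_{k<n}E\big(|A_k|^p+|D_k|^{p/2}\big)\le Ln .
\end{equation}
Then, for every nonrandom step function $N:[0,1]\to\{0,\dots,n\}$,
\[
\cW_r\big(S_{N(\cdot)}/\Sigma_n,B\big)\le C\rho(\eta),\qquad
\eta=n^{-1/2}+\sup_{t\in[0,1]}\Big|\frac{\Sigma^2_{N(t)}}{\Sigma_n^2}-t\Big|,
\]
where $C$ depends only on $p$, $r$ and $L$.
\end{prop}

\begin{proof}
{\bf Step 1. The martingale.} Let $\cB_n$ be the trivial $\sigma$-algebra, so that $A_n=D_n=0$. Put
\[
Y_k=E(S_n|\cB_k)=S_n-S_k+A_k,\qquad k=n,n-1,\dots,0 .
\]
This is a bounded martingale with $Y_n=0$, $Y_0=S_n$ and increments $d_k=X_k+A_k-A_{k+1}$. We have $S_k=Y_0-Y_k+A_k$, and $\|\max_k|A_k|\|_p\le(Ln)^{1/p}$ by \eqref{hyp}. Hence
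\begin{equation}\label{first}
\cW_r\big(S_{N(\cdot)}/\Sigma_n,\ (Y_0-Y_{N(\cdot)})/\Sigma_n\big)\le Cn^{1/p-1/2}\le Cn^{-1/4}\le C\rho(\eta).
\end{equation}

Since $E((S_k-A_k)^2|\cB_k)=\Sigma_k^2+D_k-A_k^2$ and $\cH_k\subset\cB_k$,
\[
E\big((Y_0-Y_k)^2|\cH_k\big)=\Sigma_k^2+Q_k,\qquad\text{where }Q_k=E(D_k-A_k^2|\cH_k).
\]
Write $Y_0-Y_{k+1}=d_k+(Y_0-Y_k)$. The first summand is $\cH_k$-measurable, and the second has mean zero given $\cH_k$. Squaring and conditioning on $\cH_{k+1}$ gives the law of total variance:
\begin{equation}\label{total}
\Sigma_{k+1}^2+Q_{k+1}=E(d_k^2|\cH_{k+1})+\Sigma_k^2+E(Q_k|\cH_{k+1}).
\end{equation}

{\bf Step 2. The embedding times.} Embed $(Y_k)$ as in \eqref{sk}. Each $Q_k$ is a function of $Y_k,\dots,Y_n$, so it is defined on the new space, and \eqref{total} holds there. By \eqref{sk}, \eqref{hyp} and Jensen's inequality,
\begin{equation}\label{size}
\sum_{k<n}E\big(\tau_k^{p/2}+|Q_k|^{p/2}\big)\le Cn .
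\end{equation}
In \eqref{total}, replace $E(d_k^2|\cH_{k+1})$ by $E(\tau_k|\cG_{k+1})$. Summing from $k$ to $n-1$ and using $Q_n=0$, we obtain
\begin{equation}\label{key}
T_k-(\Sigma_n^2-\Sigma_k^2)=\sum_{j=k}^{n-1}\big(\tau_j-E(\tau_j|\cG_{j+1})\big)+\sum_{j=k}^{n-1}\big(Q_j-E(Q_j|\cH_{j+1})\big)-Q_k .
\end{equation}
As $k$ decreases, the two sums are martingales for $(\cG_k)$ and $(\cH_k)$ respectively. By \eqref{burk} with $b=p/2$ and by \eqref{size}, their maxima over $k$ have $L^{p/2}$-norm at most $Cn^{1/2}$. Also $\|\max_k|Q_k|\|_{p/2}\le Cn^{2/p}\le Cn^{1/2}$. Dividing by $\Sigma_n^2\ge n/L$, we conclude that
\[
Z=\frac1\eta\max\Big\{\Big|\frac{T_0}{\Sigma_n^2}-1\Big|,\ \sup_{t\in[0,1]}\Big|\frac{T_{N(t)}}{\Sigma_n^2}-(1-t)\Big|\Big\}
\]
satisfies $\|Z\|_{p/2}\le C$.

\smallskip
{\bf Step 3. The coupling.} Let $B(t)=B'(\Sigma_n^2t)/\Sigma_n$, so that $Y_k/\Sigma_n=B(T_k/\Sigma_n^2)$. Two applications of \eqref{H} give
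\[
\sup_{t\in[0,1]}\Big|\frac{Y_0-Y_{N(t)}}{\Sigma_n}-\big(B(1)-B(1-t)\big)\Big|\le2H\rho(\eta Z)\le2\rho(\eta)\,H\rho(Z).
\]
Fix $p'\in(r,p)$. Then $\rho(Z)^{p'}\le C(1+Z^{p/2})$. Since $H$ has all moments, H\"older's inequality gives $\|H\rho(Z)\|_r\le C$. The process $B(1)-B(1-t)$ is a standard Brownian motion on $[0,1]$, so this bound and \eqref{first} prove the proposition.
\end{proof}

\section{Proofs of main results}

Given $1\le r<a-1$, fix $p$ with $\max\{4,r\}<p<a-1$.

\subsection{Proof of Theorem~\ref{wip}}
For (1) and (2) we use Gordin's standard argument. By Lemma~\ref{moments}, $\chi=\sum_{j\ge1}P^j\phi$ belongs to $L^b(\mu)$ for every $b<a-1$. The function $\psi=\phi+\chi-\chi\circ F$ satisfies $P\psi=P\phi+P\chi-\chi=0$. By \eqref{ce}, the variables $\psi\circ F^k$ are therefore orthogonal in $L^2(\mu_\omega)$. For a.e.\ $\omega$, Birkhoff's theorem gives
\[
\frac1n\,\E_\omega\Big(\sum_{k<n}\psi\circ F^k\Big)^2=\frac1n\sum_{k<n}\E_{\sigma^k\omega}\psi^2\longrightarrow\int\psi^2\,\rmd\mu=:\Sigma^2,
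\]
and also $\E_{\sigma^n\omega}\chi^2=o(n)$. Since $S_n=\sum_{k<n}\psi\circ F^k+\chi\circ F^n-\chi$, this proves (1). If $\Sigma^2=0$, then $\psi=0$, which is (2).

Now let $\Sigma^2>0$, and fix $\omega$ for which (1) and \eqref{AD} hold. Then $\Sigma_n=0$ for only finitely many $n$. For all other $n$, the hypotheses of Proposition~\ref{embed} hold on $(\Delta_\omega,\mu_\omega)$ with a single constant $L$.

Take $N(t)=[nt]$. By (1), $\max_{k\le n}|\Sigma_k^2-k\Sigma^2|=o(n)$, so $\eta\to0$ and $\cW_r(S_{[n\cdot]}/\Sigma_n,B)\to0$. Finally, $|\sqrt n\,W_n^\omega(t)-S_{[nt]}|\le M$ and $\Sigma_n/\sqrt n\to\Sigma$. This proves (3).\qed

\subsection{Proof of Theorem~\ref{rate}}
Fix $\omega$ as in the proof of (3). The finitely many $n$ with $\Sigma_n=0$ affect only the constant, so let $\Sigma_n>0$. For $k<n$, the bound \eqref{AD} gives
\[
|\Sigma_{k+1}^2-\Sigma_k^2|=|\E_\omega(X_k^2+2X_kA_k)|\le M^2+2M(L_\omega n)^{1/p}.
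\]
Take $N=N_n^\omega$. By its definition, $\Sigma_{N(t)-1}^2\le t\Sigma_n^2\le\Sigma_{N(t)}^2$. This has two consequences. First, $\eta\le n^{-1/2}+Cn^{1/p-1}\le Cn^{-1/2}$. Second, the coefficient of $X_N$ in \eqref{wbar} lies in $[0,1]$. Proposition~\ref{embed} now gives
\[
\cW_r(\overline W_n^\omega,B)\le\frac M{\Sigma_n}+C\rho(Cn^{-1/2})\le Cn^{-1/4}(1+\log n)^{1/2}.
\]
The last assertion of the theorem follows by taking $r=q/4$.\qed

\section{An example}

The projection $\pi_\omega(x,l)=f^l_{\sigma^{-l}\omega}x$ satisfies $f_\omega\circ\pi_\omega=\pi_{\sigma\omega}\circ F_\omega$. So the Birkhoff sums of an observable under $(\pi_\omega)_*\mu_\omega$ have the same joint law as those of its lift under $\mu_\omega$. Both theorems therefore pass to the original system whenever the centred lift lies in $\FK$.

For instance, consider i.i.d.\ compositions of Liverani--Saussol--Vaienti maps, with parameters uniformly distributed in $[\alpha_0,\alpha_1]$, where $0<\alpha_0<1/5$ and $\alpha_0<\alpha_1<1$. The tower built in \cite[Section~5]{BBR19} satisfies (P1)--(P8) with $a=1/\alpha_0$, and centred H\"older observables lift to $\FK$ for a suitable $\beta$; see \cite[Section~7]{LSVW25}. If $\Sigma^2>0$, Theorem~\ref{rate} gives the quenched rate $O(n^{-1/4}(\log n)^{1/2})$ in $\cW_r$ for every $1\le r<1/\alpha_0-1$.

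\end{document}
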